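\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{property}[theorem]{Property}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}

\title{Dynamic Motion Planning:\\ Connectivity Among Overlapping Obstacles in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The basic query of motion planning asks whether two points can be joined by a path that avoids a set of obstacles. In the plane, sublinear-time data structures have been known for over thirty years when the obstacles are static. For obstacles that are inserted and deleted, they were known when the boundaries do not cross. We remove this restriction, and we give evidence that the plane is the only setting where this can be done.

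\smallskip
{\bf In the plane}, we give the first fully dynamic structure with sublinear update and query time for overlapping obstacles and arbitrary query points. Every operation takes $O(n^{1-\delta})$ expected amortized time, where $\delta>0$ is a constant, for any fixed family of semialgebraic obstacles of constant complexity. The bound is $O(n^{17/18+\eps})$ for line segments and constant-size polygons, and $\Ot(n^{8/9})$ for axis-parallel rectangles. In particular, we can maintain an arrangement of crossing segments and decide whether two query points lie in the same face.

\smallskip
{\bf In three dimensions}, no bound of the form $O(n^{1-\delta})$ is possible under the Orthogonal Vectors Hypothesis, even for axis-parallel boxes and two fixed points. By contrast, connectivity of the \emph{union} of boxes can be maintained in sublinear time in every fixed dimension.
\end{abstract}

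\section{Introduction}

\subsection{Dynamic Free Space}

Suppose that a robot translates in the plane among obstacles that appear and disappear, and we want to know whether it can get from one position to another. The usual first step is to shrink the robot to a point and grow each obstacle by a Minkowski sum. The grown obstacles overlap, even if the original ones did not. This leads to the following problem.

\paragraph{Free-space connectivity.}
Maintain a set of at most $n$ obstacles in the plane, under insertions and deletions, so as to decide whether two query points $p$ and $q$ lie in the same connected component of the complement of their union. For line segments, this is dynamic point location in an arrangement: do $p$ and $q$ lie in the same face?

Linear time is easy to achieve. Guibas, Sharir, and Sifrony~\cite{GSS} showed in 1989 how to compute the face containing $p$ from scratch in $\Ot(n)$ time.\footnote{The notation $\Ot(\cdot)$ suppresses factors polylogarithmic in $n$, and $\eps>0$ is an arbitrarily small constant.} For a static set of segments, Agarwal and van Kreveld~\cite{AvK} answer queries in $\Ot(\sqrt n)$ time. For a dynamic set of \emph{noncrossing} segments, Oh and Ahn~\cite{OA} obtain $\Ot(\sqrt n)$ update time and polylogarithmic query time.

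Once crossings and updates are both allowed, one new segment can split $\Omega(n)$ faces, and its deletion merges them again. To our knowledge, no structure with sublinear update and query time was known, even for axis-parallel segments. The closest result is by Cabello and Kerber~\cite{CK}. They handle insertions of convex obstacles for one \emph{fixed} pair $p,q$. Their insertion time is at least proportional to the number of obstacles that the new one meets, which may be linear.

\paragraph{Our result.}
We obtain sublinear update and query time for every fixed family of compact semialgebraic obstacles of constant description complexity. The table gives the amortized time per operation.

\begin{center}
\begin{tabular}{lcc}
\hline
Obstacles & arbitrary $p,q$ (Theorem~\ref{thm:main}) & fixed $p,q$ (Corollary~\ref{cor:fixed})\\
\hline
axis-parallel segments, rectangles & $\Ot(n^{8/9})$ & $\Ot(n^{2/3})$\\
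segments, constant-size polygons & $O(n^{17/18+\eps})$ & $O(n^{5/6+\eps})$\\
disks, general semialgebraic sets & $O(n^{1-\delta})$ & $O(n^{1-3\delta})$\\
\hline
\end{tabular}
\end{center}

Here $\delta>0$ depends only on the family. The structure for arbitrary points is randomized, but its answers are always correct. Through Minkowski sums, the second row covers a translating polygonal robot of constant size among constant-size polygons. The third row covers any robot whose configuration space is the plane and whose constraints are of this semialgebraic kind.

\subsection{The Union and Its Complement}

Dynamic connectivity of the \emph{union} of geometric objects has been solved in sublinear time in great generality~\cite{Chan,CPR}. Our problem does not simply reduce to it. Two far-apart points may be separated by a long cycle inside a large component of the union, and knowing the components does not reveal this.

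\paragraph{Our approach.}
For fixed $p$ and $q$, a classical parity argument does provide a reduction. The points are separated exactly when some piece of an obstacle is connected to its own second copy in a double cover of the plane, branched at $p$ and $q$. Section~\ref{sec:walls} builds a structure on this basis. It also allows $p$ and $q$ to slide along two fixed vertical segments that few obstacles cross.

The main difficulty is that the cover depends on the query. Moving $p$ across the scene changes a linear number of its adjacencies, and we can afford to maintain only a small number of covers. Section~\ref{sec:main} shows that a small number is enough.

We take a random sample of the obstacle boundaries and form its vertical decomposition. The sample consists of real obstacles, so the free region around $p$ is confined to one face of the sample. We explore that region for a limited time. Either we see all of it, or we reach many vertical walls in that face. We do the same from $q$. A sample of $m$ arcs can have $\Theta(m^4)$ pairs of walls, but only $\Ot(m^2)$ pairs lie in a common face. So it suffices to maintain covers for a few random pairs: one of them will have a wall reached from $p$ and a wall reached from $q$.

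\paragraph{More results.}
The restriction to the plane appears to be necessary. Section~\ref{sec:3d} gives a short reduction showing that boxes in $\R^3$ require almost linear time per operation under the Orthogonal Vectors Hypothesis.

\section{Related Work}\label{sec:related}

\paragraph{Faces of arrangements.}
Implicit representations of static arrangements go back to Edelsbrunner et al.~\cite{EGHSSSW}. The same-face query and its use in motion planning are the subject of~\cite{AvK}. Mulmuley and Sen~\cite{MS} maintain arrangements of hyperplanes explicitly, which takes near-linear time per update in the plane. The book of Sharir and Agarwal~\cite{SA} covers the combinatorial bounds we use.

\paragraph{Separating two points.}
The parity criterion for separation is used by Cabello and Giannopoulos~\cite{CG}, Cabello and Kerber~\cite{CK}, and Kumar et al.~\cite{KLSSX}. Spalding-Jamieson and Naredla~\cite{SN} formulate it in terms of a double cover. Our Lemma~\ref{lem:cover} is a version of this known criterion.

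\paragraph{Connectivity of the union.}
Chan~\cite{Chan} gave the first sublinear bound for boxes. Chan, P\u{a}tra\c{s}cu, and Roditty~\cite{CPR} extended sublinear bounds to semialgebraic objects, with update time $O(n^{9/10+\eps})$ for segments. Afshani and Chan~\cite{AC} and Chan and Huang~\cite{CH} obtained constant query time in the plane.

The proof of Lemma~\ref{lem:walls} takes several devices from~\cite{CPR}: the split into a deletion-only set and a small changing set, the activation of large canonical subsets, and the use of paths in place of bicliques. Their subgraph connectivity structure is replaced here by a table whose entries only decrease.

\section{Queries on Two Fixed Walls}\label{sec:walls}

\subsection{Conventions and range searching tools}

We work on a real RAM that can solve polynomial equations of constant degree. The boundary of each obstacle is cut into $O(1)$ closed $x$-monotone \emph{arcs}. If $p$ and $q$ lie in no obstacle, they are connected in the free space exactly when they lie in the same face of the arrangement of these arcs. Indeed, a face meets no obstacle boundary, so it is either inside or disjoint from each obstacle.

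We make the customary general position assumptions. No arc is vertical (axis-parallel inputs are rotated first). Two arcs share $O(1)$ points, $O(1)$ arcs pass through any point, and distinct vertices have distinct $x$-coordinates. Query points lie on no arc and on no vertical line through a vertex. We treat $n$ as a known upper bound on the number of obstacles; rebuilding whenever their number doubles or halves removes this assumption.

We use range searching in the following form, for a constant $0<b\le1$. The first part is the formulation of~\cite{CPR}.

\begin{property}\label{prop:range}
For any $O(n)$ subarcs of obstacle boundaries, we can build in $\Ot(n)$ time a family $\calC$ of nonempty \emph{canonical subsets}, of total size $\Ot(n)$, with the following property. Given a subarc $z$, we can find in $\Ot(n^{1-b})$ time a subfamily $\calC_z$ whose union is the set of stored subarcs meeting $z$, and such that
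\[ \sum_{C\in\calC_z}|C|^{1-b}=\Ot(n^{1-b}). \]
In addition, we can insert an obstacle, delete one, or test whether a point lies in some obstacle, in $\Ot(n^{1-b})$ amortized time.
\end{property}

Multi-level partition trees give $b=1/2-\eps$ for segments and constant-size polygons~\cite{Mat92,Mat93}, and some $b>0$ for every fixed semialgebraic family~\cite{AM}. Range trees give $b=1$ for axis-parallel segments and rectangles. See also the survey~\cite{AE}.

Throughout, we set
\[ t=\min\{n^{b/(1+b)},\,n^{1/(2+b)}\},\qquad \lambda=\lceil n/t\rceil,\qquad U=n/t^b. \]
These choices ensure that
\begin{equation}\label{eq:par}
n^{1-b}t\le U,\qquad t^2\le U,\qquad \lambda t^{1-b}=O(U),\qquad n^{2-b}+nt=O(\lambda U).
\end{equation}
For $b=1/2$ we have $t=n^{1/3}$ and $U=n^{5/6}$. For $b=1$ we have $t=n^{1/3}$ and $U=n^{2/3}$.

We also use the graph connectivity structure of Holm, de Lichtenberg, and Thorup~\cite{HLT}. It supports edge insertions, edge deletions, and connectivity queries in polylogarithmic amortized time. From its spanning forest we can read the size of a component, and list the component in time near-linear in that size.

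\subsection{A double cover}

Fix two vertical lines $\ell$ and $\ell'$, which may coincide. They cut the plane into at most three closed slabs. A \emph{piece} is a nonempty intersection of an arc with a slab. Each piece gives rise to two \emph{nodes}, one on sheet $0$ and one on sheet $1$, which we call \emph{twins}. Two nodes are \emph{neighbors} if they belong to the same slab and the same sheet, and their pieces intersect.

Let $p\in\ell$ and $q\in\ell'$ lie on no arc. The \emph{twist} of a point $v\in\ell\cup\ell'$ is the number, modulo $2$, of points among $p,q$ that are directly above $v$. Whenever an arc meets one of the lines at $v$, it has a piece on each side. We join the nodes of these pieces by two \emph{junction edges}, which preserve the sheet if the twist of $v$ is $0$ and switch it otherwise. Let $L(p,q)$ be the graph formed by all neighbor pairs and all junction edges. Exchanging all twins is an automorphism of this graph.

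\begin{lemma}\label{lem:cover}
The points $p$ and $q$ lie in different faces if and only if some node is connected to its twin in $L(p,q)$.
\end{lemma}
\begin{proof}
Glue two copies of each slab along the lines, as the twist prescribes. The result is a double cover of $\R^2\setminus\{p,q\}$. A closed curve fails to lift to a closed curve exactly when its winding numbers around $p$ and $q$ differ in parity. Call such a curve \emph{odd}.

Let $K$ be the union of the arcs. The nodes are compact connected sets whose union is the preimage of $K$. Each edge of $L(p,q)$ joins two nodes that intersect in the cover. Conversely, two nodes that intersect in the cover are neighbors, or become neighbors after following one junction edge. Hence some node is connected to its twin if and only if $K$ contains an odd closed curve.

If $p$ and $q$ share a face, every closed curve in $K$ has equal winding numbers around them. Otherwise, let $F$ be a bounded face containing exactly one of them. The edges of the arrangement that have $F$ on exactly one side form a subgraph in which all degrees are even. A generic ray crosses this subgraph an odd number of times if and only if it starts in $F$. So when we split the subgraph into cycles, one of them is odd.
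\end{proof}

\subsection{Maintaining the cover}

\begin{lemma}\label{lem:walls}
Let $w$ and $w'$ be vertical segments, rays, or points, not necessarily distinct. Suppose we are given $O(n)$ arcs, of which $\Ot(\lambda)$ meet $w\cup w'$. We can preprocess them and then handle $O(\lambda)$ arc insertions and deletions in $\Ot(\lambda U)$ total time. At any moment, given $p\in w$ and $q\in w'$ lying on no arc, we can decide in $\Ot(\lambda)$ amortized time whether they lie in the same face.
\end{lemma}
\begin{proof}
Let $\ell$ and $\ell'$ be the vertical lines containing $w$ and $w'$. Let $X$ consist of the nodes of the initial arcs that avoid $w\cup w'$. Let $Y$ consist of the nodes of all other arcs, including those inserted later. Thus $X$ only shrinks, and $\Ot(\lambda)$ nodes ever enter $Y$. Every junction edge lies within $X$ or within $Y$. The junction edges within $X$ do not depend on $p$ and $q$, because a point of $\ell\setminus w$ is either below all of $w$ or above all of it, and likewise for $w'$.

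Apply Property~\ref{prop:range} to the initial nodes of $X$, separately for each slab and sheet. For every node $z$, the surviving members of the subsets in $\calC_z$ are then its neighbors in $X$ (and $z$ itself, if $z\in X$).

Call a canonical subset \emph{big} if its initial size exceeds $\lambda$, and \emph{small} otherwise. There are $\Ot(t)$ big subsets. By the inequality in Property~\ref{prop:range}, each family $\calC_z$ has
\begin{itemize}
\item $\Ot(n^{1-b})$ subsets in all,
\item $\Ot((n/\lambda)^{1-b})=\Ot(t^{1-b})$ big subsets, and
\item small subsets of total size $\Ot(\lambda^b n^{1-b})=\Ot(U)$.
\end{itemize}
A big subset is \emph{active} if it belongs to $\calC_z$ for some current $z\in Y$. We track this with a counter.

\paragraph{The data structure.}
\begin{itemize}
\item We keep a multigraph $H$ on $X$. It contains the junction edges within $X$. For each canonical subset $C$, let $A(C)=\{x\in X: C\in\calC_x\}$. As long as both $C$ and $A(C)$ have survivors, $H$ also contains a path through the survivors of $C\cup A(C)$. We keep the components of $H$ as labeled lists, and we count the twin pairs that have equal labels.

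\item For each component $h$ of $H$ and each big subset $C$, we store $|h\cap C|$.

\item For each canonical subset $D$ and each big subset $C$, we store the number $M[D,C]$ of survivors of $D$ whose component in $H$ meets $C$.

\item For each $z\in Y$ and each big subset $C$, we store the number $N[z,C]$ of subsets $D\in\calC_z$ with $M[D,C]>0$. Thus $N[z,C]>0$ exactly when $z$ has a neighbor in a component of $H$ that meets $C$.

\item We keep a multigraph $G$ whose vertices are the nodes and the big subsets. It has
\begin{enumerate}
\item[(a)] all edges of $H$;
\item[(b)] an edge from each $z\in Y$ to each survivor of each small subset in $\calC_z$;
\item[(c)] an edge between every two neighbors in $Y$;
\item[(d)] an edge between $z\in Y$ and a big subset $C$ whenever $C$ is active and $N[z,C]>0$.
\end{enumerate}
\end{itemize}
Both $H$ and $G$ are stored in the structure of~\cite{HLT}.

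\paragraph{Correctness.}
Let $L^-$ be $L(p,q)$ without the junction edges within $Y$. This graph does not depend on the query.

Every node of $A(C)$ is a neighbor of every other node of $C$, so each path in $H$ joins nodes that are connected in $L^-[X]$. Conversely, any two neighbors in $X$ lie on a common path. Hence $H$ and $L^-[X]$ have the same components.

We claim that two nodes of $Y$ are connected in $G$ if and only if they are connected in $L^-$.

For the forward direction, observe that the survivors of an active subset $C$ have a common neighbor in $Y$, and so lie in one component of $L^-$. Assign $C$ to that component. (A subset with no survivors is isolated in $G$.) Every edge of $G$ now has both ends in the same component of $L^-$.

For the reverse direction, cut a path of $L^-$ at its nodes in $Y$. Steps within $Y$ are edges of type (c). It remains to treat nodes $z,z'\in Y$ that have neighbors $x,x'$ in the same component $h$ of $H$. If $x$ and $x'$ lie in small subsets of $\calC_z$ and $\calC_{z'}$ respectively, then edges of types (a) and (b) connect $z$ to $z'$. Otherwise, by symmetry, $x$ lies in a big subset $C\in\calC_z$. Then $C$ is active and meets $h$. Both $N[z,C]$ and $N[z',C]$ are therefore positive, and $z,C,z'$ is a path of type (d). This proves the claim.

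\paragraph{Queries.}
Given $p$ and $q$, compute the junction edges within $Y$ and add them to $G$. By the claim, $G$ now agrees with $L(p,q)$ on the connectivity of nodes of $Y$. Report that $p$ and $q$ are separated if some node of $Y$ is connected to its twin, or if some twin pair in $X$ has equal labels. Then remove the added edges. This takes $\Ot(\lambda)$ amortized time.

By Lemma~\ref{lem:cover}, a report of separation is correct. Conversely, suppose a component of $L(p,q)$ contains a pair of twins. It is then invariant under the exchange of twins. If it contains a node of $Y$, it also contains that node's twin. If not, it is a component of $H$. In both cases we report separation.

\paragraph{Preprocessing.}
The paths of $H$ have total length $\Ot(n^{2-b})$, and can be built within that time. The counts $|h\cap C|$ and the table $M$ take $\Ot(nt)$ time. We then insert the initial nodes of $Y$ one at a time.

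\paragraph{Insertion or deletion of a node $z$ in $Y$.}
On an insertion, we find $\calC_z$ and compute the row $N[z,\cdot]$ in $\Ot(n^{1-b}t)$ time. The node has $\Ot(U)$ edges of type (b), $\Ot(\lambda)$ of type (c), and $\Ot(t)$ of type (d). At most $\Ot(t^{1-b})$ big subsets change their status. For each of them we scan $Y$ to update its edges of type (d). A deletion removes the edges at $z$ and handles the status changes in the same way. By~\eqref{eq:par}, the cost is $\Ot(U)$ per node and $\Ot(\lambda U)$ in total.

\paragraph{Deletion of a node $x$ from $X$.}
Consider each path of $H$ through $x$. If $x$ is the last survivor of the corresponding $C$ or $A(C)$, we remove the whole path. Otherwise we first add an edge that bypasses $x$, if $x$ is interior to the path, and then remove the path edges at $x$. We also remove its junction edges and its edges of type (b).

Each occurrence of a node on a path causes $O(1)$ edge updates overall, for a total of $\Ot(n^{2-b})$. Removals of type (b) edges are charged to their insertions. No new edge merges two components of $H$, so the components only split, and they do so $O(n)$ times.

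At a split, we relabel the side with fewer nodes and update the count of twin pairs. We compute the counts $|h\cap C|$ for that side directly, and for the other side by subtraction. A node is relabeled $O(\log n)$ times, so this costs $\Ot(nt)$ in total.

If a side no longer meets a big subset $C$ that the old component met, we scan its nodes. For each of them we decrement $M[D,C]$ for all canonical subsets $D$ containing it. At the end, $x$ is a singleton component, and we discard it by making the same decrements for all big subsets that contain it. A given node is scanned for a given $C$ at most once, since components never grow. The total cost is $\Ot(t)\sum_D|D|=\Ot(nt)$.

Finally, when $M[D,C]$ reaches zero, we decrement $N[z,C]$ for every $z\in Y$ with $D\in\calC_z$, and remove the edge $zC$ if necessary. (Each $D$ keeps a list of these nodes $z$.) Entries of $M$ never increase, so each triple $(z,D,C)$ is handled at most once. The total cost is $\Ot(\lambda n^{1-b}t)$.

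\paragraph{Total cost.}
An arc has $O(1)$ nodes. All work outside queries therefore takes $\Ot(n^{2-b}+nt+\lambda n^{1-b}t+\lambda U)$ time, which is $\Ot(\lambda U)$ by~\eqref{eq:par}.
\end{proof}

Take $w=\{p\}$ and $w'=\{q\}$, and rebuild after every $\lambda$ updates. Together with the point-in-obstacle test of Property~\ref{prop:range}, this gives the following.

\begin{corollary}\label{cor:fixed}
For two fixed points, we can maintain whether they are connected in the free space in $\Ot(U)$ amortized time per update, after $\Ot(\lambda U)$ preprocessing time.
\end{corollary}

\section{Arbitrary Queries in Sublinear Time}\label{sec:main}

\subsection{Arrangement tools}

Let $R$ be a set of arcs. From every vertex of its arrangement, including arc endpoints, extend an open vertical segment upward and another downward, until it meets an arc of $R$ or reaches infinity. We call these segments \emph{walls}. The arcs and walls cut the plane into $O(|R|^2+1)$ open \emph{trapezoids}. Each wall lies in one face of the arrangement and borders two trapezoids. Each trapezoid borders at most four walls. The \emph{conflict list} of a trapezoid consists of the arcs outside $R$ that meet it or one of its walls.

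We need three standard results.

\begin{fact}\label{fact:arr}
Consider arcs any two of which meet $O(1)$ times.
\begin{enumerate}
\item[\rm(i)] In an arrangement of $m$ arcs, the face containing a given point has complexity $\Ot(m)$ and can be computed in $\Ot(m)$ time~\cite{GSS}.
\item[\rm(ii)] In an arrangement of $m$ arcs, the faces whose closures meet a given arc have total complexity $\Ot(m)$~\cite{EGPPSS,SA}.
\item[\rm(iii)] If $R$ includes each of $O(n)$ arcs independently with probability $1/\lambda$, then for any constant $c$, with probability at least $1-n^{-c}$, every conflict list has size $O(\lambda\log n)$~\cite{Cla,CS}.
\end{enumerate}
\end{fact}

The next bound follows by the classical sum-of-squares argument for zones.

\begin{lemma}\label{lem:pairs}
For a set $R$ of $m$ arcs, there are $\Ot(m^2)$ ordered pairs of walls that lie in a common face.
\end{lemma}
\begin{proof}
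For a face $f$, let $\omega(f)$ be its number of walls, and let $a(f)$ be the number of arcs that meet its closure. Then $f$ is also a face in the arrangement of those $a(f)$ arcs. Each wall in $f$ starts at a vertex of $f$, and a vertex has two walls. So Fact~\ref{fact:arr}(i) gives $\omega(f)=\Ot(a(f))$. By Fact~\ref{fact:arr}(ii),
\[
\sum_f\omega(f)^2
=\Ot\Bigl(\sum_f a(f)\,\omega(f)\Bigr)
=\Ot\Bigl(\sum_{e\in R}\ \sum_{f:\,\overline f\cap e\ne\emptyset}\omega(f)\Bigr)
=\Ot(m^2).\qedhere
\]
\end{proof}

\subsection{Searching part of a face}

Now let $R$ be a subset of the current set $S$ of arcs. Walls and trapezoids always refer to $R$. Write $F(p)$ for the face containing $p$ in the arrangement of $S$.

\begin{lemma}\label{lem:search}
Suppose we have the trapezoids of $R$, a point location structure for them, and conflict lists of size $\Ot(\lambda)$. Given points $p,q$ and an integer $k\ge1$, we can in $\Ot(k\lambda)$ time either decide whether $q\in F(p)$, or find $k$ distinct walls together with a point of $F(p)$ on each.
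\end{lemma}
\begin{proof}
Remove the arcs of $S$ from the plane. What remains of a wall falls into intervals, which we call \emph{doors}. What remains of a trapezoid falls into components, which we call \emph{rooms}. Each door adjoins one room on either side. The face $F(p)$ is the union of the rooms and doors that can be reached from the room of $p$.

\paragraph{Opening a trapezoid.}
To \emph{open} a trapezoid $\tau$ means to find the doors on its walls and the room of $\tau$ that each one adjoins, as well as the rooms of $p$ and $q$ if they lie in $\tau$.

Clip the arcs of the conflict list to the closure of $\tau$. Add the top and bottom edges of $\tau$, but not its vertical sides. This gives $\Ot(\lambda)$ arcs. In their arrangement, the open halfplane to the left of $\tau$ lies in a single face. That face also contains every room adjoining a door on the left side of $\tau$. The same holds on the right.

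Compute these two faces, and the faces containing $p$ and $q$, by Fact~\ref{fact:arr}(i). Then cut them along the vertical lines through the sides of $\tau$ with a plane sweep. The resulting cells inside $\tau$ are rooms, and they include all the rooms we need. Opening $\tau$ thus takes $\Ot(\lambda)$ time.

\paragraph{The search.}
Run a graph search on rooms and doors from the room of $p$, opening each trapezoid when we first enter it. Stop as soon as doors on $k$ distinct walls have been reached, and return a point of one reached door on each. Every opened trapezoid contains $p$ or borders a reached wall, so at most $2k+1$ are opened. If the search is exhausted earlier, it has visited all of $F(p)$, and we check whether it visited the room of $q$.
\end{proof}

\subsection{The full data structure}

\begin{theorem}\label{thm:main}
Assume Property~\ref{prop:range}, and let $1\le r\le t$. After $\Ot(r^2\lambda U)$ expected preprocessing time, we can support insertions and deletions of obstacles in $\Ot(r^2U)$ time, and free-space connectivity queries in $\Ot(n/r)$ time. Both bounds are expected and amortized, and every answer is correct. In particular, both operations can be supported in time $\Ot(n/t^{b/3})$.
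\end{theorem}
\begin{proof}
Let $k=\lceil t/r\rceil$, and let $c$ be a sufficiently large constant. The updates are processed in phases, each with fresh random choices.

At the start of a phase, we put each current arc in $R$ independently with probability $1/\lambda$. The phase ends after $\lambda$ updates, or as soon as an arc of $R$ is deleted, whichever comes first. So at every query, $R$ is a subset of the current set of arcs.

\paragraph{The data structure.}
\begin{itemize}
\item We keep the point-in-obstacle structure of Property~\ref{prop:range}.
\item We store the trapezoids of $R$, a point location structure for them, and their current conflict lists. Each wall is labeled with the face of $R$ that contains it.
\item At the start of the phase, we \emph{select} each ordered pair of walls $(w,w')$ in a common face of $R$, allowing $w=w'$, independently with probability $\min\{1,c\ln n/k^2\}$. The selected pairs are stored in a dictionary.
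\item For each selected pair, we maintain the structure of Lemma~\ref{lem:walls} on all current arcs.
\end{itemize}

\paragraph{Queries.}
If $p$ or $q$ lies in an obstacle, the answer is no. Otherwise apply Lemma~\ref{lem:search} from $p$, and then from $q$. If either search decides the query, we are done.

In the remaining case we have a set $W_p$ of $k$ walls meeting $F(p)$, and a set $W_q$ of $k$ walls meeting $F(q)$. Since $R$ consists of current arcs, $F(p)$ lies in a single face of $R$, which contains all of $W_p$. The same holds for $q$. If these two faces of $R$ differ, the answer is no.

Otherwise, we look up the $k^2$ pairs of $W_p\times W_q$ in the dictionary. Suppose that $(w,w')$ is selected. The searches have supplied points $p'\in w\cap F(p)$ and $q'\in w'\cap F(q)$. We ask the structure for $(w,w')$ whether $p'$ and $q'$ lie in the same face, and return its answer. If no pair is selected, we compute $F(p)$ from scratch by Fact~\ref{fact:arr}(i).

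\paragraph{Correctness and the role of randomness.}
The procedure returns the right answer for every outcome of the random choices. Its answers therefore reveal nothing about those choices. We may treat the sequence of operations as fixed, even if it was chosen in response to earlier answers.

Call a phase \emph{good} if, at its start, $|R|=\Ot(t)$, all conflict lists have size $\Ot(\lambda)$, and $\Ot(r^2)$ pairs are selected. The first condition holds with high probability by a Chernoff bound, and the second by Fact~\ref{fact:arr}(iii). Given the first, Lemma~\ref{lem:pairs} bounds the expected number of selected pairs by $\Ot(t^2/k^2)=\Ot(r^2)$, and another Chernoff bound gives the third condition. With suitable constants, a phase is bad with probability at most $n^{-c}$.

The phase in progress at a given moment has at most $\lambda+1$ possible starting times. By a union bound, it is bad with probability $O(n^{1-c})$. Every operation takes polynomial time even in a bad phase, so bad phases contribute negligibly to the expected cost.

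In a good phase, the conflict lists keep size $\Ot(\lambda)$, because only $O(\lambda)$ arcs are inserted. Each wall is met by $\Ot(\lambda)$ arcs, as Lemma~\ref{lem:walls} requires.

\paragraph{Cost of a query.}
The sets $W_p$ and $W_q$ are determined by $R$ and the operations, independently of which pairs were selected. When we reach the dictionary step, all $k^2$ pairs of $W_p\times W_q$ were eligible for selection. The probability that none was selected is at most $n^{-c}$, so the computation from scratch has negligible expected cost.

The other steps take $\Ot(n^{1-b}+k\lambda+k^2+\lambda)$ time. This is $\Ot(n/r)$, because $r\le t\le n^b$, $k=O(t/r)$, and $t^2\le n$.

\paragraph{Cost of a phase.}
We construct the trapezoids and select the pairs in $\Ot(t^2)$ time. We build the conflict lists by tracing each arc through the trapezoids, using point location. By Fact~\ref{fact:arr}(ii), this takes $\Ot(t)$ time per arc and $\Ot(nt)$ time in total.

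On an update, we test the affected arcs against all $\Ot(t^2)$ trapezoids, update the point-in-obstacle structure, and pass the arcs to each of the $\Ot(r^2)$ structures from Lemma~\ref{lem:walls}. Each of those structures spends $\Ot(\lambda U)$ time over the phase, including its construction. By~\eqref{eq:par}, a good phase costs $\Ot(r^2\lambda U)$ apart from queries.

\paragraph{Number of phases.}
Consider a deletion, and condition on the starting time of the current phase and on its having lasted until now. This exposes only the choices of earlier phases and the sampling of arcs already deleted. Each of the $O(1)$ arcs now being deleted is thus in $R$ with probability at most $1/\lambda$. It follows that $T$ updates give rise to $1+O(T/\lambda)$ phases in expectation. Each new phase uses fresh randomness, so the expected amortized update time is $\Ot(r^2U)$.

\paragraph{Choice of parameters.}
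For $r=t^{b/3}$, we have $r^2U=n/r=n/t^{b/3}$.
\end{proof}

With $b=1/2-\eps$ this gives $O(n^{17/18+\eps})$, after rescaling $\eps$. With $b=1$ it gives $\Ot(n^{8/9})$. For any $b\le1/2$ it gives $\Ot(n^{1-b^2/(3+3b)})$.

\section{Hardness in Three Dimensions}\label{sec:3d}

The Orthogonal Vectors Hypothesis says that for no $\eps>0$ can a randomized algorithm decide, in $N^{2-\eps}d^{O(1)}$ time, whether two sets of $N$ vectors in $\{0,1\}^d$ contain an orthogonal pair, one from each set. It follows from the randomized Strong Exponential Time Hypothesis~\cite{Wil}. Our reduction follows the pattern of the dynamic lower bounds of Abboud and Vassilevska Williams~\cite{AVW}.

\begin{theorem}\label{thm:3d}
Under the Orthogonal Vectors Hypothesis, for no $\delta>0$ is there a structure for free-space connectivity among $n$ axis-parallel boxes in $\R^3$ with polynomial preprocessing time and $O(n^{1-\delta})$ expected amortized update and query time. This holds even for two fixed points.
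\end{theorem}
\begin{proof}
We first encode vectors $a_1,\ldots,a_m\in\{0,1\}^d$ with $O(md)$ boxes. Consider the unit cubes $[i,i+1]\times[j,j+1]\times[l,l+1]$ for integers $-1\le i\le2d+3$, $0\le j\le2m$, and $0\le l\le3$. All of them are obstacles, except for the following, which all have $l\in\{1,2\}$.
\begin{itemize}
\item There are two \emph{halls}, given by $i=0$ and $i=2d+2$, with $1\le j\le2m-1$. We put $p$ in one and $q$ in the other.
\item For each $s$ there is a \emph{tunnel}, given by $j=2s-1$ and $1\le i\le2d+1$. However, the cube $(2h,2s-1,1)$ remains an obstacle whenever $a_s[h]=1$.
\end{itemize}

To test a vector $v$, insert the box $[2h,2h+1]\times[0,2m+1]\times[2,3]$ for each $h$ with $v[h]=1$. At position $2h$, tunnel $s$ has its lower level closed when $a_s[h]=1$, and its upper level closed when $v[h]=1$. At odd positions both levels are open. Distinct tunnels communicate only through the halls. Hence $p$ and $q$ are connected if and only if some $a_s$ is orthogonal to $v$. After the query, we delete the inserted boxes.

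Suppose preprocessing takes $O(n^c)$ time, with $c\ge1$, and assume $\delta\le1$. Split the first set of vectors into groups of size $m=\lceil N^{1/(2c)}\rceil$, and test all $N$ vectors of the second set against each group. The total expected time is
\[ O\bigl((N/m)\bigl((md)^c+Nd\,(md)^{1-\delta}\bigr)\bigr)=N^{2-\delta/(2c)}\,d^{O(1)}, \]
which contradicts the hypothesis.
\end{proof}

\section{Open Problems}

We have no reason to think that the planar exponents are optimal. The step from fixed to arbitrary query points costs a factor of $r^2$, because each selected pair of walls has its own double cover. Can the covers share most of their work, so that arbitrary queries cost no more than fixed ones?

Our structure is also large: for segments, the space bound that follows from the analysis is $O(n^{29/18+\eps})$. We do not know whether near-linear space is compatible with sublinear operations, or whether the random sample can be replaced by a deterministic construction. Polylogarithmic query time with sublinear updates, which is known for the union~\cite{CH}, is open for the complement.

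Finally, our queries only decide whether a path exists. It would be useful to report a path in sublinear time plus time proportional to its complexity, and to handle configuration spaces such as the torus, where the parity criterion takes a different form.

\end{document}
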